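\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Circumference of 3-connected cubic graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Yu and Zhang proved that a 3-connected cubic graph on $n$ vertices has a cycle of length at least $n^{0.8}$. They deduced this from a theorem on cycles through two prescribed edges of a vertex-weighted cubic graph. We give a short, self-contained proof of that theorem, with the same exponent and the same constants. We measure a cycle by the sum of the $0.8$th powers of its vertex weights, which lets us remove all small edge cuts at the outset. One lemma on paths of length three then handles both adjacent and nonadjacent edges.
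\end{abstract}

\section{Introduction}

A 3-connected cubic graph need not be Hamiltonian, even if it is planar. This was Tutte's answer \cite{tutte} in 1946 to a conjecture of Tait \cite{tait} from 1880. It leaves the question of how small the \emph{circumference}, the maximum length of a cycle, can be in a 3-connected cubic graph on $n$ vertices.

A lower bound of order $\log n$ is due to Barnette \cite{barnette}. Bondy and Simonovits \cite{bondy} raised it to $\exp(\Omega(\sqrt{\log n}))$, found examples with circumference $\Theta(n^{\log_9 8})$, and predicted a polynomial lower bound. Jackson \cite{jackson} proved one with exponent about $0.694$, and Bilinski, Jackson, Ma and Yu \cite{bilinski} reached about $0.753$ by way of Eulerian subgraphs. The best exponent we know of is $0.8$, obtained by Liu, Yu and Zhang \cite{lyz} from the theorem below. See \cite{mazak} for recent related work, and \cite{norin} for an application of the theorem to longest path transversals.

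Throughout the paper,
\[
r=0.8\qquad\text{and}\qquad c=\frac1{8^r-6^r}\approx0.9216 .
\]
If $w$ is a weighting of the vertices and $H$ is a subgraph or a vertex set, then $w(H)$ is the total weight of the vertices of $H$.

\begin{theo}[Liu, Yu and Zhang]\label{thm-main}
Let $e,f$ be edges of a 2-connected cubic graph $G$ such that every 2-edge cut separates $e$ from $f$, and let $w$ assign non-negative integers to the vertices. Then some cycle $C$ through $e$ and $f$ satisfies
\begin{itemize}
\item[$(a)$] $w(C)\ge w(G)^r$, if $e$ and $f$ are adjacent;
\item[$(b)$] $w(C)\ge c\,w(G)^r$, if they are not.
\end{itemize}
\end{theo}

Our purpose is to give a simpler proof of this theorem. Call $(G,e,f)$ \emph{admissible} if it satisfies the hypothesis of Theorem~\ref{thm-main} and $e\ne f$. Define the \emph{value} of a subgraph or vertex set $H$ by
\[
\val(H)=\sum_{v\in H}w(v)^r ,
\]
the sum being over the vertices of $H$. We prove the following statement, which implies Theorem~\ref{thm-main}.

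\begin{theo}\label{thm-real}
Let $(G,e,f)$ be admissible and let $w:V(G)\to[0,\infty)$. Put $\kappa=1$ if $e$ and $f$ are adjacent, and $\kappa=c$ otherwise. Then $G$ has a cycle $C$ through $e$ and $f$ with $\val(C)\ge\kappa\,w(G)^r$.
\end{theo}

The framework comes from \cite{lyz}: the joint induction for $(a)$ and $(b)$, the splitting and gluing along small cuts, and the deletion of edges next to $e$ and $f$. Sums of $r$th powers also appear there, whenever cycles are merged. Three things are different here. First, putting these sums into the induction hypothesis allows us to contract one side of a 3-edge cut at no cost. The maximal subgraphs with three outgoing edges, which \cite{lyz} has to track, become single vertices. Second, we delete the two end edges of a path of length three. A special case of this operation is used in \cite{lyz} for nonadjacent edges. We observe that it also settles the adjacent case, so that Lov\'asz's theorem on cycles through three edges and the accompanying optimization are not needed. Third, a short count replaces the case analysis for nonadjacent edges.

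Section 2 contains the inequalities and the properties of a smallest counterexample. Sections 3 and 4 rule out adjacent and nonadjacent edges, respectively, and Section 5 concludes.

It remains to fix notation. Graphs may have parallel edges but no loops, and $|G|$ is the number of vertices. For cubic graphs, 2-connectivity is the same as 2-edge-connectivity. For a nonempty proper subset $A$ of $V(G)$, the \emph{cut} $\partial_G A$ is the set of edges between its two \emph{sides} $A$ and $V(G)\setminus A$. It is \emph{nontrivial} if each side has at least two vertices. A set \emph{spans} an edge if it contains both ends, and a cut \emph{separates} $e$ from $f$ if one side spans $e$ and the other spans $f$. The graph $G/A$ is obtained by identifying $A$ to one vertex and discarding the edges spanned by $A$. As in \cite{lyz}, $G\ominus uv$ is obtained from a simple cubic graph $G$ by deleting the edge $uv$ and suppressing $u$ and $v$. We write $e_u$ and $e_v$ for the two edges created by suppression, and we identify the cycles of $G\ominus uv$ with the cycles of $G$ that avoid $uv$.

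\section{Useful lemmas}

We begin with the effect of deleting an edge. Note that a 3-edge-connected cubic graph with at least four vertices is simple.

\begin{lem}\label{lem-delete}
Let $uv$ be an edge of a 3-edge-connected cubic graph $G$ with $|G|\ge4$. Then $(G\ominus uv,e_u,e_v)$ is admissible. If $G$ has no nontrivial 3-edge cut, then $G\ominus uv$ is 3-edge-connected.
\end{lem}

\begin{proof}
Consider a cut of $G\ominus uv$ with at most two edges. Put $u$ on a side containing an end of $e_u$, and $v$ on a side containing an end of $e_v$. This gives a cut of $G-uv$ of the same size. Since $G$ is 3-edge-connected, the size is exactly two, and $u$ and $v$ land on opposite sides however we choose. So the original cut separates $e_u$ from $e_v$, and $G$ has a nontrivial 3-edge cut containing $uv$. Both assertions follow.
\end{proof}

The next lemma holds all the arithmetic. We also use freely that $x^r+y^r\ge(x+y)^r$ for $x,y\ge0$.

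\begin{lem}\label{lem-ineq}
Let $d,x,y,z$ be non-negative real numbers.
\begin{itemize}
\item[$(i)$] Let $(\kappa,\theta)$ be $(1,\,0.085)$ or $(c,\,1/8)$. If $d\le\min\{x,y,\theta\}$ and $d+x+y=1$, then $x^r+\kappa y^r\ge\kappa$.
\item[$(ii)$] If $0.09\le x\le1$, then $x^r+c(1-x)^r\ge1$.
\item[$(iii)$] If $x,y,z\ge0.085$ and $x+y+z\ge0.91$, then $x^r+y^r+cz^r\ge1$.
\item[$(iv)$] If $x,y,z\ge1/8$, $x+y+z\ge3/4$ and $x+2y+z\ge1$, then $x^r+y^r+cz^r\ge c$.
\end{itemize}
\end{lem}

\begin{proof}
If $x,y\ge d$, then concavity gives $x^r-d^r\ge(x+y-d)^r-y^r\ge0$. Hence
\begin{equation}\label{eq-concave}
x^r+\kappa y^r\ge d^r+\kappa(x+y-d)^r\qquad\text{whenever } x,y\ge d \text{ and } 0<\kappa\le1 .
\end{equation}

For $(i)$, the right side of \eqref{eq-concave} is $d^r+\kappa(1-2d)^r$. This is concave in $d$ and equals $\kappa$ at $d=0$, so it is enough to check $d=\theta$. For $\kappa=1$ we have $0.085^r+0.83^r>0.1391+0.8615>1$. For $\kappa=c$ we have $(1+c\,6^r)/8^r=c$ by the definition of $c$.

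In $(ii)$ the left side is concave and equals $1$ at $x=1$. At $x=0.09$ it exceeds $0.1456+0.9216\cdot0.9273>1$.

For $(iii)$, two applications of \eqref{eq-concave} with $d=0.085$ give
\[
x^r+y^r+cz^r\ge2\cdot0.085^r+c\cdot0.74^r>0.2782+0.9216\cdot0.7859>1 .
\]

For $(iv)$, put $a=8y$ and $b=8(x+z)-1$. By \eqref{eq-concave} with $d=1/8$, we have $8^r(x^r+y^r+cz^r)\ge1+a^r+cb^r$. As $c\,8^r=1+c\,6^r$, we need $a^r+cb^r\ge c\,6^r=3.86\ldots$ on the region
\[
a\ge1,\qquad b\ge1,\qquad a+b\ge5,\qquad 2a+b\ge7 .
\]
The function is concave and increasing in both variables, so its minimum is at one of the corners $(1,5)$, $(2,3)$, $(4,1)$. Its values there are $4.33\ldots$, $3.96\ldots$ and $3.95\ldots$.
\end{proof}

From here to the end of Section 4, suppose that Theorem~\ref{thm-real} is false, and let $(G,e,f,w)$ be a counterexample with $|G|$ minimum. Every cycle through $e$ and $f$ contains the set $U$ of their ends. Thus, by subadditivity of $x^r$, we still have a counterexample after changing the weights on $U$ to zero. The remaining weight is positive, since any two edges of a 2-connected graph lie on a cycle. After scaling, we may assume that
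\[
w(U)=0\qquad\text{and}\qquad w(G)=1 .
\]
So every cycle through $e$ and $f$ has value less than $\kappa$. In the smaller graphs below, vertices keep their weights unless we say otherwise.

\begin{lem}\label{lem-cuts}
The graph $G$ is 3-edge-connected and has no nontrivial 3-edge cut. It is simple and triangle-free, and no two of its vertices have the same three neighbors.
\end{lem}

\begin{proof}
Suppose that $G$ has a 2-edge cut, with sides $A$ spanning $e$ and $B$ spanning $f$. Then $\kappa=c$. The two edges of the cut have distinct ends $a_1,a_2$ in $A$, since $G$ has no bridge. Let $G_A$ be $G[A]$ with a new edge $f'=a_1a_2$. Every cut of $G_A$ has a side $S$ that does not span $f'$, and any such side satisfies $|\partial_{G_A}S|=|\partial_GS|\ge2$. If the cut has exactly two edges, then any such side spans $e$, so the other side must span $f'$. Hence $(G_A,e,f')$ is admissible. By minimality, $G[A]$ has an $a_1$--$a_2$ path through $e$ of value at least $c\,w(A)^r$. Join it to the analogous path in $G[B]$. The result is a cycle through $e$ and $f$ of value at least $c\,w(A)^r+c\,w(B)^r\ge c$, a contradiction.

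Next suppose that $F$ is a nontrivial 3-edge cut with sides $A$ and $B$. Both $G/A$ and $G/B$ are 3-edge-connected cubic graphs smaller than $G$, so Theorem~\ref{thm-real} applies to any two of their edges. A cycle of $G/A$ and a cycle of $G/B$ that use the same two edges of $F$ combine into a cycle of $G$.

Assume first that one side, say $A$, spans neither $e$ nor $f$. Give the new vertex $a$ of $G/A$ weight $w(A)$. Then $G/A$ has a cycle through $e$ and $f$ of value at least $\kappa$. It is not a cycle of $G$, so it passes through $a$. Its two edges at $a$ are adjacent in $G/B$, where we give the new vertex weight zero. Hence they lie on a cycle of $G/B$ of value at least $w(A)^r$, which is exactly the value of $a$. The combined cycle has value at least $\kappa$, a contradiction.

So we may assume that $A$ spans $e$ and $B$ spans $f$, and thus $\kappa=c$. Give both new vertices weight zero. Each edge of $F$ lies on a cycle of $G/B$ through $e$ of value at least $c\,w(A)^r$. Therefore such cycles realize at least two of the three pairs of edges in $F$. The same holds for the cycles of $G/A$ through $f$ of value at least $c\,w(B)^r$. Some pair is realized on both sides, and the combined cycle has value at least $c$, a contradiction.

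Finally, suppose that $G$ contains two parallel edges, a triangle, or a $K_{2,3}$. At most two, three, or three edges, respectively, leave the vertex set of that subgraph. By what we have proved, $G$ is then the cubic graph on two vertices, $K_4$, or $K_{3,3}$. Each of these has three disjoint perfect matchings whose complements are Hamilton cycles. One of the matchings avoids $e$ and $f$, and its complement has value $\val(G)\ge1$, a contradiction.
\end{proof}

We will apply minimality in the following form. Let $G'$ arise from $G$ by one or two operations $\ominus$, and let $(G',e',f')$ be admissible, with constant $\kappa'\in\{c,1\}$. Regard the cycles of $G'$ through $e'$ and $f'$ as cycles of $G$, and let $Z\subseteq V(G)$ lie on all of them. Then one of these cycles $C$ satisfies
\begin{equation}\label{eq-forced}
\val(C)\ge\val(Z)+\kappa'\,w\big(V(G')\setminus Z\big)^r .
\end{equation}
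To see this, apply Theorem~\ref{thm-real} to $G'$ with the weights on $Z$ changed to zero.

A \emph{free end} is a vertex incident with exactly one of $e$ and $f$. The two \emph{options} at a free end are its neighbors along the edges other than $e$ and $f$. By Lemma~\ref{lem-cuts}, there are at least three distinct options. Indeed, if $e$ and $f$ are adjacent, then the two free ends do not have the same neighbors. If they are not, then the four options at the ends of $e$ are distinct, as $G$ has no triangle.

\begin{lem}\label{lem-heavy}
Every option has weight greater than $\theta$, where $\theta=0.085$ if $e$ and $f$ are adjacent, and $\theta=1/8$ otherwise.
\end{lem}

\begin{proof}
Let $x$ be an option of minimum weight, at the free end $u$, and let $y$ be the other option at $u$. Put $\rho=1-w(x)-w(y)$. Since there is a third option, $\rho\ge w(x)$.

By Lemma~\ref{lem-delete}, $G\ominus ux$ is 3-edge-connected. Let $e'$ and $f'$ be its edges that contain $e$ and $f$. Neither $u$ nor $x$ is a common end of $e$ and $f$. So $e'$ and $f'$ are distinct, and they are adjacent if $e$ and $f$ are. A cycle through them contains $u$ and avoids $ux$, so it contains $y$. By \eqref{eq-forced}, some cycle through $e$ and $f$ has value at least $w(y)^r+\kappa\rho^r$. This is less than $\kappa$, so Lemma~\ref{lem-ineq}$(i)$ gives $w(x)>\theta$.
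\end{proof}

The last lemma gives a cycle that is forced through three vertices of a path, at the cost of the weight of the fourth.

\begin{lem}\label{lem-path}
Let $v_0v_1v_2v_3$ be a path in $G$. Let $E_0$ be the set of edges, other than $v_0v_1$ and $v_2v_3$, that meet $\{v_1,v_2,v_3\}$, and let $Z$ be any set of ends of edges in $E_0$. Then $G$ has a cycle $C$ containing $E_0$ with
\[
\val(C)\ge\val(Z)+c\,w\big(V(G)\setminus(Z\cup\{v_0,v_1,v_2,v_3\})\big)^r .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem-cuts}, $|G|\ge6$. By Lemma~\ref{lem-delete}, $G\ominus v_0v_1$ is 3-edge-connected. It has at least four vertices and contains the edge $v_2v_3$. By Lemma~\ref{lem-delete} again, $G'=(G\ominus v_0v_1)\ominus v_2v_3$ is admissible with respect to $e_{v_2}$ and $e_{v_3}$. A cycle through these two edges is a cycle of $G$ that contains $v_2$ and $v_3$ and avoids $v_0v_1$ and $v_2v_3$. It must use $v_1v_2$, so it contains $v_1$ as well, and hence all of $E_0$. Now apply \eqref{eq-forced}.
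\end{proof}

\section{Adjacent edges}

We show that the counterexample cannot have $\kappa=1$.

\begin{lem}\label{lem-a}
The edges $e$ and $f$ are not adjacent.
\end{lem}

\begin{proof}
Suppose that $e=su$ and $f=su'$, and let $t$ be the third neighbor of $s$. By Lemma~\ref{lem-delete}, $(G\ominus st,e_s,e_t)$ is admissible, and every cycle through $e_s$ and $e_t$ contains $e$, $f$ and $t$. By \eqref{eq-forced}, one of these cycles has value at least $w(t)^r+c(1-w(t))^r$. This is less than $1$, so Lemma~\ref{lem-ineq}$(ii)$ gives
\[
w(t)<0.09 .
\]

Let $x,y$ be the options at $u$. As $G$ has no triangle, $t$ is not an option. Put $\rho=1-w(x)-w(y)-w(t)$. Since there is a third option, Lemma~\ref{lem-heavy} shows that $w(x)$, $w(y)$ and $\rho$ all exceed $0.085$. Their sum exceeds $0.91$.

Apply Lemma~\ref{lem-path} to the path $t,s,u,x$ with $Z=\{x,y\}$. Here $E_0$ contains $e$, $f$ and $uy$, and $w(s)=w(u)=0$. We obtain a cycle through $e$ and $f$ of value at least $w(x)^r+w(y)^r+c\rho^r$. By Lemma~\ref{lem-ineq}$(iii)$ this is at least $1$, a contradiction.
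\end{proof}

\section{Nonadjacent edges}

When $\kappa=c$, we apply Lemma~\ref{lem-path} at a vertex that is an option for both $e$ and $f$.

\begin{lem}\label{lem-b}
The edges $e$ and $f$ are adjacent.
\end{lem}

\begin{proof}
Suppose not. Let $P$ be the set of four options at the ends of $e$, and $Q$ the set of four options at the ends of $f$. By Lemma~\ref{lem-heavy}, every vertex of $P\cup Q$ has weight greater than $1/8$. In particular, none is in $U$. For $x\in P$, let $x^e$ be the other option at the same end of $e$. Define $x^f$ in the same way for $x\in Q$.

We claim that $w(x^e)\le1/4$ for some $x\in P\cap Q$. Let $q=|P\cap Q|$, so that $|P\cup Q|=8-q$. The map $x\mapsto x^e$ is injective. So if the claim fails, then $q$ of these $8-q$ vertices have weight greater than $1/4$, and
\[
w(G)>\frac q4+\frac{8-2q}8=1 ,
\]
a contradiction.

Fix such an $x$. After interchanging $e$ and $f$ if necessary, we have
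\[
w(x^e)\le\min\{w(x^f),\,1/4\}.
\]
Let $\rho$ be the total weight outside $\{x,x^e,x^f\}$. Since $|P|=4$, we have $\rho>1/8$. Also, whether or not $x^e=x^f$,
\[
w(x)+w(x^f)+\rho\ \ge\ 1-w(x^e)\ \ge\ \max\{3/4,\ 1-w(x^f)\}.
\]

Let $u$ and $v$ be the ends of $e$ and $f$, respectively, that are adjacent to $x$. Apply Lemma~\ref{lem-path} to the path $x^e,u,x,v$ with $Z=\{x,x^f\}$. Here $E_0$ contains $e$, $f$ and $vx^f$, and $w(u)=w(v)=0$. We obtain a cycle through $e$ and $f$ of value at least $w(x)^r+w(x^f)^r+c\rho^r$. By Lemma~\ref{lem-ineq}$(iv)$ this is at least $c$, a contradiction.
\end{proof}

\section{Conclusion}

Lemmas~\ref{lem-a} and \ref{lem-b} contradict each other, so there is no counterexample and Theorem~\ref{thm-real} holds. Since $k\ge k^r$ for every non-negative integer $k$, integer weights satisfy $w(C)\ge\val(C)$. This proves Theorem~\ref{thm-main} for $e\ne f$. If $e=f$, the hypothesis says that $G$ has no 2-edge cut, and we may replace $f$ by an edge adjacent to $e$. \qed

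\medskip

Taking all weights equal to $1$ shows that any two adjacent edges of a 3-connected cubic graph on $n$ vertices lie on a cycle of length at least $n^{0.8}$. We have not improved the exponent. Parts $(i)$--$(iii)$ of Lemma~\ref{lem-ineq} leave little room at $r=0.8$, so a substantial improvement would seem to need a further idea.

\end{document}
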